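\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}

\title[Rational dependence in the Jacobi--Perron algorithm]{Rational dependence and periodicity\\ in the Jacobi--Perron algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Jacobi--Perron algorithm extends continued fractions to vectors in $\R^d$. Perron discovered that for $d\ge3$ it may run without interruption although $1$ and the coordinates are linearly dependent over $\Q$. We determine, in every dimension $d\ge 2$, how many independent relations can go undetected: the maximum is $d-2$, and it is attained by purely periodic vectors with coordinates in a cubic field. More generally, the fields generated by uninterrupted periodic vectors have precisely the degrees $3,\dots,d+1$. We also list all possible values for the numbers of interruptions and of relations, and we give an effective form of Lagrange's theorem for vectors with coordinates in a real quadratic field.
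\end{abstract}

\maketitle

\section{Introduction}

The continued fraction of a real number recognizes two arithmetic properties: it stops on rational numbers and it is periodic on quadratic irrationals. Jacobi \cite{Jacobi} proposed an algorithm meant to do the same for pairs of numbers, and Perron \cite{Perron} developed its theory in arbitrary dimension (see the books \cite{Bernstein} and \cite{Schweiger} for general accounts).

Given $\alpha=(\alpha_1,\dots,\alpha_d)\in\R^d$ with $\alpha_1\notin\Z$, the algorithm records the integral parts $\lfloor\alpha_i\rfloor$ and goes on with the vector
\begin{equation}\label{E.step}
\left(\frac{\{\alpha_2\}}{\{\alpha_1\}},\dots,\frac{\{\alpha_d\}}{\{\alpha_1\}},\frac1{\{\alpha_1\}}\right),
\end{equation}
where braces denote fractional parts. If $\alpha_1\in\Z$ there is an \emph{interruption}: this coordinate is deleted, and the algorithm goes on in dimension $d-1$ with $(\alpha_2,\dots,\alpha_d)$. It stops if no coordinate is left.

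We write $m(\alpha)$ for the total number of interruptions, and $r(\alpha)$ for the number of independent linear relations over $\Q$ among $1,\alpha_1,\dots,\alpha_d$. Each interruption reveals a relation, so $m(\alpha)\le r(\alpha)$. Equality holds for $d\le2$, but Perron found that it can fail from dimension $3$ on. The problem of determining how large $r(\alpha)$ can be in the absence of interruptions goes back to his memoir of 1907. Our first result solves it.

\begin{thm}\label{T.relations}
Let $d\ge2$. There exists $\alpha\in\R^d$ with $m(\alpha)=m$ and $r(\alpha)=r$ if and only if the integers $m,r$ satisfy
\[
0\le m\le r\le d-2\qquad\text{or}\qquad m=r\in\{d-1,d\}.
\]
In particular, the largest number of independent relations satisfied by a vector with an uninterrupted expansion is exactly $d-2$.
\end{thm}

The closest earlier result is due to Dubois, Farhane and Paysant-Le Roux \cite{DFP}, who showed that $r-m$ is unbounded as the dimension grows. The restriction $r\le d-2$ comes from the monotonicity of certain minors of order two, which is a form of an inequality of Paley and Ursell \cite{PU}. Our contribution is that this restriction is the only one. To our knowledge, the exact maximum had not been determined for general $d$.

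\medskip

A related question concerns periodic expansions. Perron proved that a periodic vector generates a number field of degree at most $d+1$, and he noticed that the degree can be smaller. The case of degree $d+1$ has been much studied. For instance, by a theorem of Paysant-Le Roux and Dubois \cite{PD}, every real field of that degree is generated by a periodic vector. For the smaller degrees we prove the following statement, which is our main result and supplies the examples needed in Theorem~\ref{T.relations}.

\begin{thm}\label{T.degrees}
Let $d\ge2$. There exists $\alpha\in\R^d$ with an uninterrupted periodic expansion and with $[\Q(\alpha_1,\dots,\alpha_d):\Q]=\rho$ if and only if $3\le\rho\le d+1$.

Moreover, for each such $\rho$, infinitely many fields of degree $\rho$ are generated by vectors whose expansion is uninterrupted and purely periodic, with period dividing $d+1$.
\end{thm}

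Thus cubic vectors can keep the algorithm running in arbitrarily high dimension. The construction is geometric. We take $1,\alpha_1,\dots,\alpha_d$ to be the values of an affine function at the vertices of a polygon, and we order the vertices so that the partial quotients are the values of affine functions too. The $d-2$ affine relations among the vertices are then never lost. For even $d$ the order is that of a star polygon. For odd $d$ we use a centrally symmetric polygon. In this case some partial quotients lie on the boundary of the admissible range, and the symmetry is what prevents an interruption.

\medskip

Quadratic fields behave in the opposite way.

\begin{thm}\label{T.quadratic}
Suppose that the coordinates of $\alpha\in\R^d\setminus\Q^d$ belong to one real quadratic field. Then the expansion of $\alpha$ has exactly $d-1$ interruptions, all of which occur within an explicitly bounded number of steps, and it is eventually periodic.
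\end{thm}

The qualitative part of this statement is again a consequence of the method of \cite{PU}, and we make no claim of priority for it. We include a short proof because it gives the bound. We stress that our results do not decide whether the expansion is periodic whenever $1,\alpha_1,\dots,\alpha_d$ is a basis of a number field. For this question of Jacobi we refer to \cite{Karpenkov}.

\medskip

Section~\ref{S.general} collects the basic formulae, and Section~\ref{S.two} contains the proof of Theorem~\ref{T.quadratic}. In Section~\ref{S.periodic} we attach periodic expansions to suitable configurations of points. These configurations are constructed in Section~\ref{S.construction}, where the other two theorems are proved.

\section{General properties of the algorithm}\label{S.general}

Throughout the paper we put $n=d+1$. The \emph{rank} of $\alpha$ is the dimension of
\[
V(\alpha)=\Q+\Q\alpha_1+\dots+\Q\alpha_d ,
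\]
so it equals $n-r(\alpha)$. We call \eqref{E.step} a \emph{regular step}. A regular step multiplies $V(\alpha)$ by a non-zero real number, and an interruption leaves it unchanged. Hence the rank is constant along the expansion.

The successive vectors $\alpha=\alpha^{(0)},\alpha^{(1)},\dots$ are the \emph{complete quotients}, and their integral parts are the \emph{partial quotients}. The expansion is \emph{periodic} if $\alpha^{(k+p)}=\alpha^{(k)}$ for some $k\ge0$ and $p\ge1$, and \emph{purely periodic} if one can take $k=0$.

We say that $\alpha$ is \emph{reduced} if all its coordinates are non-negative and $\alpha_d>1$. A regular step always produces a reduced vector. An interruption in dimension at least $2$ takes reduced vectors to reduced vectors.

\subsection{Homogeneous form}
It is convenient to keep the coordinates in place and to let the divisor move. Let $x_0\colon\Z/n\Z\to\R$ be such that $(x_0(0),\dots,x_0(d))$ is a positive multiple of $(1,\alpha_1,\dots,\alpha_d)$. As long as $x_k(k)>0$, define
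\begin{equation}\label{E.homogeneous}
a_k(k)=0,\qquad a_k(j)=\left\lfloor\frac{x_k(j)}{x_k(k)}\right\rfloor\quad(j\ne k),\qquad x_{k+1}=x_k-x_k(k)\,a_k .
\end{equation}
Here and below, the arguments of $x_k$ and $a_k$ are read modulo $n$. Comparing with \eqref{E.step}, we see that up to the first interruption
\[
\alpha^{(k)}_i=\frac{x_k(k+i)}{x_k(k)}\qquad(1\le i\le d),
\]
and that step $k$ is regular exactly when $x_{k+1}(k+1)>0$. Since $x_{k+1}(k)=x_k(k)$, the recurrence can be inverted as
\begin{equation}\label{E.inverse}
x_k=x_{k+1}+x_{k+1}(k)\,a_k .
\end{equation}
If $\alpha^{(k)}$ is reduced, then
\begin{equation}\label{E.digits}
a_k(j)\ge0\quad\text{for all }j,\qquad a_k(k-1)\ge1 .
\end{equation}

\subsection{The field of a periodic expansion}
Suppose that the expansion is uninterrupted and periodic. Choose $k\ge1$ and a positive multiple $p$ of $n$ with $\alpha^{(k+p)}=\alpha^{(k)}$. Then $x_k=\varepsilon x_{k+p}$ for some $\varepsilon>0$. By \eqref{E.inverse} we also have $x_k=Px_{k+p}$, where
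\begin{equation}\label{E.period}
P=(I+a_ke_k^{\top})\cdots(I+a_{k+p-1}e_{k+p-1}^{\top})\in\mathrm{SL}_n(\Z)
\end{equation}
and the $e_j$ are the standard basis vectors, indexed modulo $n$. The next lemma is essentially Perron's.

\begin{lem}\label{L.field}
The matrix $P$ is non-negative and irreducible, and its spectral radius is the algebraic unit $\varepsilon$. Moreover
\[
V(\alpha)=\Q(\varepsilon)=\Q(\alpha_1,\dots,\alpha_d).
\]
In particular the degree of this field equals the rank of $\alpha$.
\end{lem}

\begin{proof}
By \eqref{E.digits}, the matrix $P$ is non-negative and its entries in the positions $(j-1,j)$ are positive, so it is irreducible. It has the non-negative eigenvector $x_k$ with eigenvalue $\varepsilon$. By the Perron--Frobenius theorem, $\varepsilon$ is the spectral radius and is a simple eigenvalue. It is a unit because $\det P=1$.

By simplicity, $x_k$ is proportional to a vector with coordinates in $\Q(\varepsilon)$, so $V(\alpha^{(k)})\subset\Q(\varepsilon)$. The equation $Px_k=\varepsilon x_k$ shows that $V(\alpha^{(k)})$ is stable under multiplication by $\varepsilon$, so equality holds. Finally, $V(\alpha)$ is a real multiple of $\Q(\varepsilon)$ which contains $1$, and hence it is $\Q(\varepsilon)$.
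\end{proof}

\begin{example}
Let $\beta=2.147\ldots$ be the real root of $X^3-X^2-2X-1$, and put $\gamma=1+\beta^{-1}$. The identity
\[
(X^3-X^2-2X-1)(X^2-X+1)=X^5-2X^4-X-1
\]
shows that $(\gamma,\gamma/\beta,\gamma/\beta^2,\beta)$ is fixed by \eqref{E.step}, with partial quotients $(1,0,0,2)$. So there are uninterrupted cubic vectors in dimension $4$. Identities of this kind are familiar from the $\beta$-expansions of cubic Pisot units \cite{Akiyama}.
\end{example}

\section{Vectors of rank two: Theorem~\ref{T.quadratic}}\label{S.two}

Let $\alpha$ have rank $2$. Then the values of all the $x_k$ lie in a subgroup $\Lambda\subset\R$ isomorphic to $\Z^2$. Let $\omega\colon\Lambda\times\Lambda\to\Z$ be the determinant with respect to a basis of $\Lambda$, and put
\[
\omega_k(i,j)=\omega(x_k(i),x_k(j)),\qquad F_k=\max_{i,j}|\omega_k(i,j)|.
\]
Since the rank is $2$, each $F_k$ is a positive integer. The first inequality below is the monotonicity of Paley and Ursell.

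\begin{lem}\label{L.minors}
Let $\alpha$ be reduced, of rank $2$, and suppose that its first $n$ steps are regular. Then $F_{k+1}\le F_k$ for $0\le k<n$. If $n\ge3$, then $F_n<F_0$.
\end{lem}

\begin{proof}
Any three elements of $\Lambda$ satisfy $u\,\omega(v,w)=v\,\omega(u,w)-w\,\omega(u,v)$. Fix $k$, apply this with $u=x_k(k)=x_{k+1}(k)$, and write $t_j=x_k(j)/x_k(k)\ge0$ and $w_j=\omega_k(k,j)$. For $i,j\neq k$ we obtain
\begin{equation}\label{E.minors}
\omega_{k+1}(k,j)=w_j,\qquad \omega_k(i,j)=t_iw_j-t_jw_i,\qquad \omega_{k+1}(i,j)=\{t_i\}w_j-\{t_j\}w_i .
\end{equation}
If $w_iw_j\ge0$, then
\[
|\omega_{k+1}(i,j)|\le\max\bigl(\{t_i\}|w_j|,\{t_j\}|w_i|\bigr)<F_k .
\]
If $w_iw_j<0$, then
\[
|\omega_{k+1}(i,j)|=|\omega_k(i,j)|-a_k(i)|w_j|-a_k(j)|w_i| .
\]
This proves that $F_{k+1}\le F_k$. It also shows that, if a pair $S=\{i,j\}$ satisfies $|\omega_{k+1}(i,j)|=F_k$, then $|\omega_k(i,j)|=F_k$, and either $k\in S$ or $a_k$ vanishes on $S$. As $a_k(k-1)\ge1$, for such a pair we have
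\begin{equation}\label{E.propagation}
k-1\in S\ \Longrightarrow\ k\in S .
\end{equation}

Suppose now that $F_n=F_0$, and choose a pair $S$ at which $F_n$ is attained. Going backwards, we find that \eqref{E.propagation} holds for $k=n-1,\dots,0$. Thus $S$ is stable under translation by $1$ in $\Z/n\Z$, which forces $n=2$.
\end{proof}

\begin{prop}\label{P.two}
Let $\alpha\in\R^d$ have rank $2$. Write $\alpha_i=(p_i+q_i\theta)/q$, with $\theta$ irrational and with integers $p_i,q_i,q$ of absolute value at most $H$. Then $m(\alpha)=d-1$, and the algorithm reaches dimension $1$ after at most
\[
(d+1)(2H^2+d)
\]
steps, interruptions included.
\end{prop}

\begin{proof}
Take for $\Lambda$ the group with basis $1/q,\theta/q$, so that $|\omega(1,\alpha_j)|\le H^2$. Until the first regular step, the algorithm only deletes coordinates. The formulae \eqref{E.minors} do not require a reduced vector, and they show that after this step the largest minor $F$ is at most $2H^2$. From then on all the vectors are reduced.

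An interruption deletes one value of $x_k$, so it does not increase $F$. By Lemma~\ref{L.minors}, a run of $N$ further regular steps in one of the dimensions $d,\dots,2$ lowers $F$ by at least $\lfloor N/n\rfloor$. Since $F\ge1$ throughout, these $d-1$ runs are finite, and their total length is at most $n(2H^2-1)+(n-1)(d-1)$. Adding the first regular step and the $d-1$ interruptions gives the bound. In dimension $1$, a vector of rank $2$ is an irrational number, so there is no further interruption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.quadratic}]
The vector has rank $2$, so Proposition~\ref{P.two} applies. After the last interruption the algorithm is the ordinary continued fraction of a quadratic irrational, which is periodic by Lagrange's theorem.
\end{proof}

\begin{rem}\label{R.three}
A vector of rank $1$ has $d$ interruptions: the $x_k$ may be taken integral, and the positive divisor $x_k(k)$ decreases at each regular step. Together with Proposition~\ref{P.two}, this shows that \emph{an uninterrupted vector of dimension $d\ge2$ has rank at least $3$}.
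\end{rem}

\section{Purely periodic expansions}\label{S.periodic}

We now look for expansions in which both $x_k$ and $a_k$ are restrictions of affine functions to a fixed finite set. From now on $n\ge3$.

\begin{definition}\label{D.cycle}
An \emph{antipodal cycle} of length $n$ in $\Z^s$ consists of distinct points $v_k\in\Z^s$ which span $\R^s$ affinely, and of affine functions $f_k$ with integer coefficients, both indexed by $k\in\Z/n\Z$, such that the following hold for all $j$ and $k$.
\begin{enumerate}
\item[(A)] $f_k(v_k)=0$, $\ f_k(v_{k-1})>0$, and $0\le f_k(v_j)\le f_k(v_{k-1})$.
\item[(B)] If $f_k(v_j)=f_k(v_{k-1})$, then $v_k-v_{k-1}+v_j$ is one of the points $v_i$.
\end{enumerate}
The cycle is \emph{strict} if $0<f_k(v_j)<f_k(v_{k-1})$ whenever $j\ne k-1,k$.
\end{definition}

Condition (A) says that consecutive points lie on opposite parallel supporting hyperplanes of the configuration. Condition (B) is automatic when the inequalities are strict. Both are preserved if the $f_k$ are multiplied by positive integers.

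Let $E$ be the space of real affine functions on $\R^s$, which has dimension $s+1$. In imitation of \eqref{E.inverse}, we define endomorphisms of $E$ by
\begin{equation}\label{E.T}
T_k\xi=\xi+\xi(v_k)f_k,\qquad M=T_0T_1\cdots T_{n-1}.
\end{equation}
Since $f_k(v_k)=0$, they have determinant $1$.

\begin{prop}\label{P.cycle}
Given an antipodal cycle, there are $\xi\in E$ and $\varepsilon>0$, with $M\xi=\varepsilon\xi$ and $\xi(v_0)>0$, such that the vector
\[
\alpha=\left(\frac{\xi(v_1)}{\xi(v_0)},\dots,\frac{\xi(v_d)}{\xi(v_0)}\right)
\]
has an uninterrupted expansion with $\alpha^{(n)}=\alpha$. Its partial quotients at step $k$ are
\[
\bigl(f_k(v_{k+1}),\dots,f_k(v_{k+d})\bigr),
\]
and it generates the field $\Q(\varepsilon)$, whose degree lies between $3$ and $s+1$.
\end{prop}

\begin{proof}
Consider the closed convex cones
\[
\K_k=\{\xi\in E:\ 0\le\xi(v_j)\le\xi(v_{k-1})\text{ for all }j\}.
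\]
As the points span $\R^s$ affinely, a non-zero element of $\K_k$ is positive at $v_{k-1}$.

\medskip
\textbf{Step A)} We show that $T_k\K_{k+1}\subset\K_k$. Let $\xi'\in\K_{k+1}$ and $\xi=T_k\xi'$. By (A) we have $\xi(v_j)\ge\xi'(v_j)\ge0$. Fix $j$ and put $c=f_k(v_{k-1})-f_k(v_j)$, a non-negative integer. Then
\[
\xi(v_{k-1})-\xi(v_j)=c\,\xi'(v_k)+\xi'(v_{k-1})-\xi'(v_j).
\]
Using $\xi'(v_k)\ge\xi'(v_j)$ in the first case, and the fact that $\xi'$ is affine in the second, we get
\begin{align}
\xi(v_{k-1})-\xi(v_j)&\ge\xi'(v_{k-1})&&\text{if }c\ge1,\label{E.gap}\\
\xi(v_{k-1})-\xi(v_j)&=\xi'(v_k)-\xi'(v_k-v_{k-1}+v_j)&&\text{if }c=0.\label{E.tie}
\end{align}
Both right-hand sides are non-negative, the second one by (B). Hence $\xi\in\K_k$.

\medskip
\textbf{Step B)} It follows that $M\K_0\subset\K_0$. The section $\xi(v_{-1})=1$ of $\K_0$ is compact and convex, and it contains the constant function $1$. Since $M$ is invertible, it induces a continuous map of this section into itself. Brouwer's theorem gives a non-zero $\xi_0\in\K_0$ and $\varepsilon>0$ with $M\xi_0=\varepsilon\xi_0$.

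Put $\xi_{k+1}=T_k^{-1}\xi_k$ for $k\ge0$. Then $\xi_{k+n}=\varepsilon^{-1}\xi_k$. Descending from a multiple of $n$, Step A shows that $\xi_k\in\K_k\setminus\{0\}$ for every $k$. In particular $\xi_{k+1}(v_k)>0$ for all $k$. For fixed $j$, the sequence $\xi_k(v_j)$ is therefore positive infinitely often. It is also non-increasing, so
\begin{equation}\label{E.positive}
\xi_k(v_j)>0\qquad\text{for all }j,k.
\end{equation}

\medskip
\textbf{Step C)} We claim that
\begin{equation}\label{E.strict}
\xi_k(v_j)<\xi_k(v_{k-1})\qquad\text{for }j\ne k-1 .
\end{equation}
Suppose that equality holds for some $k$ and some $j\ne k-1$, and put $u=v_{k-1}-v_j\ne0$. By \eqref{E.gap} and \eqref{E.positive} we must have $c=0$. Then (B) shows that $v_k-u$ is one of the points, and \eqref{E.tie} gives $\xi_{k+1}(v_k-u)=\xi_{k+1}(v_k)$. So we have an equality of the same kind at step $k+1$, with the same vector $u$. By induction, $v_l-u$ is one of the points for every $l$. This is absurd, since a finite non-empty subset of $\R^s$ is not stable under a non-zero translation.

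\medskip
To conclude, put $x_k(j)=\xi_k(v_j)$. For $j\ne k$, equations \eqref{E.T}, \eqref{E.positive} and \eqref{E.strict} give
\[
x_k(j)=f_k(v_j)\,x_k(k)+x_{k+1}(j),\qquad 0<x_{k+1}(j)<x_{k+1}(k)=x_k(k).
\]
Thus the $x_k$ satisfy \eqref{E.homogeneous} with $a_k(j)=f_k(v_j)$, every step is regular, and $x_k=\varepsilon x_{k+n}$. By Lemma~\ref{L.field} the field generated is $\Q(\varepsilon)$. Its degree is at most $\dim E=s+1$, and it is at least $3$ by Remark~\ref{R.three}.
\end{proof}

\section{A general construction}\label{S.construction}

\subsection{An explicit example}
We first treat a cubic vector in dimension $5$. Take the vertices of a hexagon in the order
\[
v_0,\dots,v_5=(1,0),\ (-1,-1),\ (0,1),\ (0,-1),\ (1,1),\ (-1,0).
\]
The involution $\sigma(x,y)=(-y,-x)$ sends $v_k$ to $v_{k+3}$. Put
\[
f_0=2-2x+y,\qquad f_1=1+x,\qquad f_2=1-y,\qquad f_{k+3}=f_k\circ\sigma .
\]
The vectors $(f_k(v_{k+1}),\dots,f_k(v_{k+5}))$ repeat with period $3$, and they are
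\begin{equation}\label{E.example}
(3,3,1,1,4),\qquad(1,1,2,0,2),\qquad(2,0,1,1,2).
\end{equation}
So (A) holds. Up to $\sigma$, the only non-trivial cases of (B) are $v_1-v_0+v_4=v_5$ and $v_2-v_1+v_3=v_4$.

The map $M$ is the square of $\xi\mapsto T_0T_1T_2(\xi\circ\sigma)$. In the basis $1,x,y$, this last map has matrix
\[
\begin{pmatrix}21&-8&3\\-13&5&-2\\7&-3&1\end{pmatrix}
\]
and characteristic polynomial $X^3-27X^2+1$. Let $\eta=26.9986\ldots$ be the largest root, and put $C=\eta(\eta+2)/(11\eta-1)$ and $Q=1-C/\eta$. The corresponding eigenvector is $\xi=C+(1-C)x+Qy$, which gives
\begin{align*}
\alpha&=(2C-1-Q,\ C+Q,\ C-Q,\ 1+Q,\ 2C-1)\\
&\approx(3.3883,\ 3.5472,\ 1.7431,\ 1.9020,\ 4.2903).
\end{align*}
This vector has the purely periodic expansion \eqref{E.example}. The algorithm detects none of the three independent relations
\[
1+\alpha_5=\alpha_1+\alpha_4=\alpha_2+\alpha_3,\qquad \alpha_2-\alpha_3=2\alpha_4-2 .
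\]

\subsection{Existence of antipodal cycles}
In all dimensions we can use the functions
\begin{equation}\label{E.f}
f_k(x)=\langle x-v_k,\ v_{k-1}-v_k\rangle ,
\end{equation}
where the brackets denote the Euclidean scalar product. They vanish at $v_k$, and their coefficients are integers if the points are integral.

\begin{lem}\label{L.strict}
Let $2\le s\le n-1$. If $n$ is odd, or if $s\ge3$, there is a strict antipodal cycle of length $n$ in $\Z^s$.
\end{lem}

\begin{proof}
We first find distinct points in $\R^s$ such that every distance $|v_k-v_{k-1}|$ equals the diameter $\delta$ of the configuration. If $n$ is odd, take a regular $n$-gon and advance by $(n-1)/2$ vertices at each step. This visits every vertex, since $(n-1)/2$ is prime to $n$. If $n$ is even, start from this configuration for $n-1$. Its diameter $\delta$ exceeds its circumradius, so there is a point of $\R^3$ at distance $\delta$ from all its vertices. Insert this point anywhere in the cyclic order.

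For $j\ne k-1,k$, the inequalities $|v_j-v_{k-1}|\le\delta$ and $|v_j-v_k|\le\delta$ give respectively
\[
2f_k(v_j)\ge|v_j-v_k|^2>0,\qquad 2\bigl(f_k(v_{k-1})-f_k(v_j)\bigr)\ge|v_j-v_{k-1}|^2>0 .
\]
The conditions $0<f_k(v_j)<f_k(v_{k-1})$, with $f_k$ given by \eqref{E.f}, are open in the points and invariant under dilations. As $s\le n-1$, a small perturbation makes the points rational and affinely spanning. It remains to clear denominators.
\end{proof}

The remaining case is that of cubic fields in odd dimension, and here condition (B) is needed.

\begin{lem}\label{L.even}
For every even $n\ge4$ there is an antipodal cycle of length $n$ in $\Z^2$.
\end{lem}

\begin{proof}
Write $n=2h$. Choose distinct rational points $w_0,\dots,w_{h-1}$ on the open upper half of the unit circle, listed in angular order, and dilate them so that they become integral. Put
\[
v_k=(-1)^kw_k,\qquad v_{n-1-k}=-v_k\qquad(0\le k<h).
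\]
Thus the $n$ points $\pm w_i$ are visited in the order $w_0,-w_1,w_2,\dots,-w_2,w_1,-w_0$. They are distinct and lie on a circle, so they span the plane affinely.

Let $v_k^*=-v_{k-1}$. For $k=0$ and $k=h$ we have $v_k^*=v_k$. For every other $k$, the points $v_k$ and $v_k^*$ bound an arc which is shorter than a half-circle and contains no further point of the configuration. In both cases the non-zero vector $v_k+v_k^*$ points to the middle of the (possibly trivial) arc. Formula \eqref{E.f} reads
\[
f_k(x)=\langle v_k-x,\ v_k+v_k^*\rangle .
\]
Hence the minimum of $f_k$ on the configuration is $0$, attained exactly at $v_k$ and $v_k^*$. By central symmetry the maximum is attained exactly at $-v_k$ and $-v_k^*=v_{k-1}$. This proves (A).

In (B) we therefore have $v_j=v_{k-1}$ or $v_j=-v_k$. The point $v_k-v_{k-1}+v_j$ is then $v_k$ or $v_k^*$, as required.
\end{proof}

\subsection{The general result}
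For $s=2$, Proposition~\ref{P.cycle} already gives a field of degree exactly $3$. For larger $s$ we need the characteristic polynomial of $M$ to be irreducible. We use Hilbert's irreducibility theorem in the following form (see \cite[Chapters 9 and 13]{Serre}):

\medskip
\noindent\emph{If $\chi\in\Q[u_1,\dots,u_N][X]$ is monic in $X$ and irreducible over $\Q(u_1,\dots,u_N)$, then $\chi(X,u)$ is irreducible over $\Q$ for all but $o(Y^N)$ of the points $u\in\Z^N\cap[-Y,Y]^N$.}
\medskip

The hypothesis holds as soon as one rational specialization is irreducible, because by Gauss's lemma the monic factors of $\chi$ have coefficients in $\Q[u_1,\dots,u_N]$.

\begin{prop}\label{P.irreducible}
For $3\le\rho\le n$ there is an antipodal cycle of length $n$ in $\Z^{\rho-1}$ for which the characteristic polynomial of $M$ is irreducible over $\Q$.
\end{prop}

\begin{proof}
Put $s=\rho-1$. If $s=2$, take the cycle given by Lemma~\ref{L.strict} or by Lemma~\ref{L.even}. By Proposition~\ref{P.cycle}, $M$ has an eigenvalue of degree $3$, and we are done.

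Let $s\ge3$, and fix the points $v_k$ of a strict cycle. We let the functions vary, writing $f_k(x)=\langle x-v_k,u_k\rangle$ with $u=(u_0,\dots,u_{n-1})\in\R^{sn}$. The strict inequalities of Definition~\ref{D.cycle} define a non-empty open cone $U$ of parameters $u$. The characteristic polynomial $\chi(X,u)$ of $M$ is monic of degree $\rho$, with coefficients in $\Z[u]$.

We exhibit an irreducible rational specialization, which need not lie in $U$. Choose indices $0\le k_0<\dots<k_s<n$ such that the points $v_{k_i}$ are affinely independent, and use $y_i=\xi(v_{k_i})$, for $i\in\Z/\rho\Z$, as coordinates on $E$. Let $f_{k_i}$ take the value $3$ at $v_{k_{i-1}}$ and vanish at the other chosen points. Let all the remaining $f_k$ be zero. Then $T_{k_i}$ adds $3y_i$ to $y_{i-1}$. If $R$ is the cyclic shift $(Ry)_i=y_{i-1}$, we have $T_{k_i}=R^iT_{k_0}R^{-i}$, and so
\[
M=(T_{k_0}R)^\rho .
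\]
The characteristic polynomial of $T_{k_0}R$ is $X^\rho-3X^{\rho-1}-1$. By Rouch\'e's theorem it has $\rho-1$ roots in the open unit disc. The characteristic polynomial of $M$ therefore has integer coefficients, constant term $\pm1$, and only one root of modulus at least $1$, counted with multiplicity. Each of its irreducible factors must have such a root, so it is irreducible.

The cone $U$ contains $\gg Y^{sn}$ integer points of $[-Y,Y]^{sn}$ for large $Y$. By Hilbert's theorem, $\chi(X,u)$ is irreducible at one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.degrees}]
By Lemma~\ref{L.field}, the degree of the field generated by an uninterrupted periodic vector equals its rank. This is at most $d+1$, and it is at least $3$ by Remark~\ref{R.three}.

Conversely, let $3\le\rho\le d+1$, and take the cycle of Proposition~\ref{P.irreducible}. Proposition~\ref{P.cycle} gives an uninterrupted purely periodic vector, with period dividing $d+1$, which generates a field of degree $\rho$.

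To obtain infinitely many fields, replace $f_0$ by $tf_0$ for an integer $t\ge1$, and let $\varepsilon_t$ be the resulting eigenvalue. The characteristic polynomial of $M$ now lies in $\Z[t][X]$ and is irreducible at $t=1$. So $\varepsilon_t$ has degree $\rho$ for all but $o(Y)$ of the integers $1\le t\le Y$.

By Lemma~\ref{L.field}, $\varepsilon_t$ is a unit and is the spectral radius of the matrix \eqref{E.period} with $k=p=n$. The entries of this irreducible matrix are non-decreasing affine functions of $t$, not all constant. Hence $\varepsilon_t$ is strictly increasing in $t$, and all its conjugates are $O(t)$. We thus get $\gg Y$ distinct units of degree $\rho$ whose conjugates are all $O(Y)$. By Dirichlet's unit theorem, a fixed field of degree $\rho$ contains only $O((\log Y)^{\rho-1})$ such units. So infinitely many fields occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.relations}]
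Let $\alpha\in\R^d$ have $m$ interruptions and rank $\rho=d+1-r$. After the last interruption the dimension is $d-m$. As the rank is unchanged, $\rho\le d-m+1$, that is, $m\le r$. If $r=d$ or $r=d-1$, then $m=r$ by Remark~\ref{R.three} and Proposition~\ref{P.two}. So the stated conditions are necessary.

The vectors $(0,\dots,0)$ and $(0,\dots,0,\sqrt2)$ realize $m=r=d$ and $m=r=d-1$. Now let $0\le m\le r\le d-2$. Then $3\le d+1-r\le(d-m)+1$. By Theorem~\ref{T.degrees} and Lemma~\ref{L.field}, there is an uninterrupted vector $\beta\in\R^{d-m}$ of rank $d+1-r$. Placing $m$ zeros in front of $\beta$ gives a vector of $\R^d$ with exactly $m$ interruptions and $r$ independent relations.
\end{proof}

\begin{rem}
In our examples each $a_k$ is the restriction of an affine function. So the period matrix \eqref{E.period}, with $p=n$, acts trivially on the quotient of $\R^n$ by these restrictions. Its characteristic polynomial is therefore $(X-1)^{d+1-\rho}$ times an irreducible polynomial of degree $\rho$.
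\end{rem}

\begin{rem}
The maximum $d-2$ is also attained by non-periodic vectors. Fix an antipodal cycle in $\Z^2$, and at step $k$ use $t_kf_k$, where $(t_k)_{k\ge0}$ is any sequence with values in $\{1,2\}$. By Step A in the proof of Proposition~\ref{P.cycle}, the cones $T_0\cdots T_{k-1}\K_k$ are nested. By compactness they have a common non-zero element. The proofs of \eqref{E.positive} and \eqref{E.strict} apply to it without change, so it has an uninterrupted expansion with the prescribed partial quotients. Hence, for every $d\ge2$, a single rational affine plane in $\R^d$ contains uncountably many uninterrupted vectors with uniformly bounded partial quotients.
\end{rem}

\end{document}
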